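# A sharp global bound on the number of positive solutions for superlinear indefinite problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Dirichlet problem for $u''+q(t)g(u)=0$, where $q$ has $m$ positive humps. The number $2^m-1$ is known to count the positive solutions when the negative part of $q$ is very large. We prove that it is an upper bound whatever the negative part is. For $g(u)=u^p$, this holds when the humps are log-concave in a quantitative sense and $p$ exceeds a constant depending only on their shape. For the Liouville equation $u''+q(t)e^u=0$, the sharp bound is $2^m$, and it holds for all log-concave humps. The proof counts complex solutions with values in a sector or in a strip.

## 1. Introduction

This paper concerns the number of positive solutions to

$$-\Delta u=\omega(x)g(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1.1}$$

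where $\omega$ changes sign and $g$ is superlinear. A guiding principle in the subject is that each hump of the weight can be switched on or off, so that $m$ humps should produce $2^m-1$ positive solutions. It goes back to a conjecture of Gómez-Reñasco and López-Gómez [10] for the equation with an additional term $\lambda u$, proved in dimension one in [6].

For the problem

$$u''+\bigl(h^+(t)-\mu h^-(t)\bigr)g(u)=0,\qquad u(a)=0=u(b), \tag{1.2}$$

with $\mu$ large, the principle was established by Gaudenzi, Habets and Zanolin [9] for $m=2$. It was extended to (1.1) by Bonheure, Gomes and Habets [2]. We use the following version [8, Theorems 1.1 and 5.3].

**Theorem 1.1 (Feltrin and Zanolin).** *Let $[a,b]$ be divided into finitely many intervals on which $h\in L^1$ is nontrivial and alternately non-negative and non-positive, and let $m$ be the number of those of the first kind. Let $g$ be continuous, with $g(0)=0$, $g(s)>0$ for $s>0$, and $g(s)/s\to+\infty$ as $s\to+\infty$. Suppose that $\limsup_{s\to0^+}g(s)/s$ is less than the first Dirichlet eigenvalue of $\varphi''+\lambda h^+\varphi=0$. Then there is $\mu^*>0$ such that (1.2) has at least $2^m-1$ positive solutions for every $\mu>\mu^*$.*

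Feltrin and Troestler [7] asked whether this number is optimal. For symmetric unimodal humps, and a class of nonlinearities containing $u^p$, they found a second threshold $\mu^{**}$ beyond which there are exactly $2^m-1$ positive solutions. These are *non-degenerate*: the linearized Dirichlet problem has only the trivial solution.

Their argument is a perturbation from $\mu=+\infty$. It does not locate $\mu^{**}$, and it does not exclude additional solutions for smaller $\mu$, where the numerical branches of [7, Section 4] fold and merge. The upper bounds we know outside asymptotic regimes are uniqueness theorems (see [3, 4, 13]) or concern special weights [12].

We show that the count is optimal for all values of the parameter. Here is the result for the model weight of [7]; the general statement is Theorem 3.1.

**Theorem 1.2.** *There is a constant $p_0$ with the following property. Let $[a,b]=[0,1]$, $h(t)=\sin(k\pi t)$ with $k\ge2$, and $m=\lfloor (k+1)/2\rfloor$. Let $g(u)=u^p$ with $p\ge p_0$, or $g(u)=e^u-1$. Then, for every $\mu\ge0$, problem (1.2) has at most $2^m-1$ positive solutions, even if the degenerate ones are counted twice. In particular, for every $\mu>\mu^*$ it has exactly $2^m-1$ positive solutions, all non-degenerate.*

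Thus no second threshold is needed. In Theorem 3.1 the negative part is an arbitrary integrable function, and no symmetry is assumed. The constant $p_0$ does not depend on the number, heights, lengths or positions of the humps. It comes from a compactness argument, and small exponents such as $p=3$ are not covered.

Real solutions disappear in pairs at folds, so their number is not a homotopy invariant. We count instead the complex solutions with values in a suitable convex domain. The first step, which carries the analysis, is to show that log-concavity prevents such solutions from developing poles. The second is to shrink the humps to points and decouple them. Each hump then contributes a factor $2$, and the negative part a factor $1$.

Bounding real solutions by complex ones is an old idea; see Lloyd [14] for first-order equations. Our degree-two picture is modelled on polynomial-like maps [5] and complex Hénon horseshoes [11]. The decoupling is the anti-integrable limit of [1]. Lemma 2.1 plays the role of the Sturm comparison in the Kolodner–Coffman method [13].

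We now list the hypotheses.

- $(q_*)$ We have $q\in L^1(a,b)$, and there are $m\ge1$ pairwise disjoint open intervals, called *humps*, such that $q>0$ on each of them and $q\le0$ a.e. elsewhere. Humps may be adjacent.
- $(q_{\rm lc})$ On each hump, $\log q$ is concave.
- $(q_K)$ On each hump $I$, the weight is of class $\mathcal C^3$, and $\kappa:=-(\log q)''$ satisfies
$$\kappa>0,\qquad |(\kappa^{-1/2})'|\le K,\qquad \int_I\sqrt\kappa\,dt>1/K .$$

Condition $(q_K)$ is invariant under affine changes of $t$ and under multiplication of a hump by a positive constant. Sine humps satisfy it with $K=1$. It holds for some $K$ if $\kappa>0$ and $q=(t-\sigma)^{\gamma_1}(\tau-t)^{\gamma_2}e^{f}$ on $\,]\sigma,\tau[\,$, with $\gamma_1,\gamma_2>0$ and $f\in\mathcal C^3([\sigma,\tau])$.

Section 2 contains the estimates on one hump. Section 3 states and proves the general theorem. Section 4 discusses its scope and some open problems.

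## 2. Complex solutions on a single hump

We treat two cases in parallel. In each we fix a convex domain $D\subset\mathbb C$ and a *phase* $w$, with $|w|<\pi$ on $D$.

- **(P)** $g(u)=u^p$ with $p\ge25$, $\ D=\{u\ne0:|\arg u|<\pi/(p-1)\}$, and $w=(p-1)\arg u$.
- **(E)** $g(u)=e^u$, $\ D=\{|\operatorname{Im}u|<\pi\}$, and $w=\operatorname{Im}u$.

In case (P), we extend $g$ from $\overline D$ to a locally Lipschitz function on $\mathbb C$.

A continuous $D$-valued function on a compact interval is *admissible* if there are no four increasing points at which $|w|\ge\pi/2$ and the signs of $w$ alternate. Its phase is *unimodal* if it changes direction of monotonicity at most once. For uniform convergence, the first condition is open and the second is closed. The second implies the first, and we shall prove the converse for solutions.

A *profile* is a positive function $Q\in\mathcal C^3([0,1])$ with $\kappa=-(\log Q)''>0$ on $[0,1]$. In case (P), we also require $(q_K)$. We study

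$$U''+Q(t)g(U)=0,\qquad U([0,1])\subset D, \tag{2.1}$$

and set $B:=|U'(0)|+|U'(1)|$.

In both cases we shall use an auxiliary function $v=R+\mathrm iS$ with $\vartheta:=\arg v=-w/2$. Thus $R>0$. Poles of $U$ correspond to zeros of $v$. We write $J:=\operatorname{Im}(\bar vv')=|v|^2\vartheta'$.

**Lemma 2.1.** *Suppose $J'=f_1\Pi$ and $\Pi'=f_2J$, with $f_1>0$ and $f_2\ge0$ continuous. Then $J$ vanishes identically or has at most one zero. If $J(t_0)>0$ and $\Pi(t_0)\ge0$, then $J>0$ and $\Pi\ge0$ for $t\ge t_0$.*

*Proof.* We have $(J\Pi)'=f_1\Pi^2+f_2J^2\ge0$. Between two zeros of $J$, this forces $\Pi=0$ and then $J=0$. By uniqueness, $J\equiv0$. In the last assertion, both functions are non-decreasing as long as $J>0$. ∎

**Lemma 2.2.** *Let $V_n\colon[0,T_n]\to\{\operatorname{Re}>0\}$, with $T_n\to+\infty$, and suppose that the phases $-2\arg V_n$ satisfy the admissibility condition. Suppose that $V_n\to V\not\equiv0$ locally uniformly and that $V''=\Omega V$ for a constant $\Omega\in\mathbb C$. Then $\Omega\in[0,+\infty[$.*

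*Proof.* Otherwise $\Omega=\omega^2$ with $\omega\notin\mathbb R$. If $\operatorname{Re}\omega\neq0$, one of the exponentials $e^{\pm\omega s}$ dominates in $V$ as $s\to+\infty$. Its argument is unbounded, which contradicts $\operatorname{Re}V\ge0$.

If $\operatorname{Re}\omega=0$, then $V(s+\pi/|\omega|)=-V(s)$, so $V$ is purely imaginary. At four suitable points the phases tend alternately to $\pi$ and $-\pi$. This contradicts admissibility. ∎

### The exponential nonlinearity

**Proposition 2.3.** *In case (E), every solution of (2.1) has a unimodal phase and satisfies $\max|e^U|\le C(1+B)^6$, where $C$ depends only on $Q$.*

*Proof.* Set $Y=U+\log Q=y+\mathrm iw$, $\ H=\frac12Y'^2+e^Y$, and $v=e^{-Y/2}$. Since $Y''+e^Y+\kappa=0$, we have

$$H'=-\kappa Y',\qquad v''=\tfrac12(H+\kappa)v,\qquad 2v'^2=Hv^2-1. \tag{2.2}$$

With $\Pi=\operatorname{Im}H$, this gives

$$J'=\tfrac12|v|^2\Pi,\qquad \Pi'=2\kappa\vartheta'=2\kappa|v|^{-2}J. \tag{2.3}$$

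By Lemma 2.1 the phase is unimodal. For the estimate, we may assume $M:=\max y\ge0$. Put $L=1+B+M$.

*Step 1. We have $|H(t)-H(0)|\le CL$.*

On a component of $\{y<0\}$, the function $y''$ is bounded. Such a component contains a critical point of $y$ or an endpoint of $[0,1]$, and its closure contains a zero of $y$. Hence $y\ge-C(1+B)$, and $|Y|\le CL$. The claim follows by integrating $H'=-\kappa Y'$ by parts.

*Step 2. We have $|H|\le CL^2$.*

Otherwise, along a sequence of solutions, $\lambda:=|H(0)/2|^{1/2}$ satisfies $\lambda/L\to+\infty$. Let $V(s)=v(s/\lambda)/|v(0)|$. Along a subsequence, $V''=(\Omega+o(1))V$ uniformly on $[0,\lambda]$, with $|\Omega|=1$. Moreover $|V(0)|=1$ and $V'(0)\to0$. Lemma 2.2 gives $\Omega=1$.

Therefore $\zeta=V'/V$ tends locally uniformly to $\tanh s$, and $\zeta'=1-\zeta^2+o(1)$ on $[0,\lambda]$. The disc $|\zeta-1|\le1/2$ is forward invariant for this equation and contains $\zeta(2)$. Thus $|Y'(1)|=2\lambda|\zeta(\lambda)|\ge\lambda$. This contradicts $|Y'(1)|\le CL$.

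*Step 3. We have $\min|v|\ge c/L^3$.*

Let $d=\eta/L$, where $\eta>0$ is a small constant. By Step 2 and (2.2), $v'$ lies within $1/100$ of $\pm\mathrm i/\sqrt2$ wherever $|v|\le2d$. At the endpoints, $|e^Y|\le CL^2$, so $|v|>2d$ there.

Let $\varepsilon=\min|v|=|v(t_0)|$. We may assume $\varepsilon\le d/100$. Then $[t_0-d,t_0+d]\subset\,]0,1[$, and $|v|\le2d$ on this interval. Conjugating $U$, and then reflecting $t$ if necessary, we may assume that $\Pi(t_0)\ge0$ and that

$$|R'|\le1/100,\qquad 2/3\le S'\le1\qquad\text{on }[t_0-d,t_0+d].$$

At $t_0$ we have $RR'+SS'=0$. Hence $|S(t_0)|\le R(t_0)/50$ and $J(t_0)>0$. By Lemma 2.1, $\Pi\ge0$ and $\vartheta$ increases for $t\ge t_0$.

On $[t_0+d/2,t_0+d]$ we have $S\ge d/4$ and $R\le d/50$, so $\vartheta\ge\vartheta(t_0)+1$. By (2.3), $\Pi\ge2\min\kappa$ there.

The imaginary part of the last identity in (2.2) is

$$4R'S'=\Pi(R^2-S^2)+2RS\operatorname{Re}H.$$

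For $\eta$ small, it gives $R'\le R/d-\Pi S^2/4$ on $[t_0,t_0+d]$. Integrating, we obtain

$$0<e^{-1}R(t_0+d)\le\varepsilon-cd^3.$$

This proves the claim. Since $\varepsilon=e^{-M/2}$, we get $e^M\le C(1+B+M)^6$, and the proposition follows. ∎

### Power nonlinearities

We first apply Liouville's transformation. Set

$$\phi=Q^{-1/(p+3)},\qquad x=\int_0^t\phi^{-2}\in[0,X],\qquad \eta=U/\phi.$$

Equation (2.1) becomes $\eta_{xx}+A\eta+\eta^p=0$, where

$$A=\phi^4\chi,\qquad \chi=\frac{\phi''}{\phi}=\frac{\kappa}{p+3}+\Bigl(\frac{\phi'}{\phi}\Bigr)^2 .$$

By $(q_K)$ we have $|\kappa'|\le2K\kappa^{3/2}$, and so $|\chi'|\le(2+2K\sqrt{p+3})\chi^{3/2}$. Also,

$$A_x=\phi^6(4\chi\phi'/\phi+\chi'),\qquad \sqrt A\,dx=\sqrt\chi\,dt.$$

In the rest of this subsection, primes on $\eta,v,E,\Lambda,J,\Pi$ denote derivatives in $x$. Put

$$\nu=\frac{p-1}2,\qquad \delta=\frac2\nu\le\frac16,\qquad \Lambda=\nu^2A.$$

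The preceding formulas give

$$|\Lambda'|\le\varepsilon_p\Lambda^{3/2},\qquad \varepsilon_p:=\frac{6+2K\sqrt{p+3}}{\nu},\qquad \int_0^X\sqrt\Lambda\,dx\ge\frac{\nu}{K\sqrt{p+3}}. \tag{2.4}$$

As $p\to+\infty$, $\varepsilon_p$ tends to $0$ and the last lower bound tends to $+\infty$.

Define $v=\eta^{-\nu}$ and the energy $E=\nu(\nu+1)(\eta'^2+A\eta^2)+\nu\eta^{p+1}$. Since $v^\delta=\eta^{-2}$, direct computation gives

$$v''=(Ev^\delta-\Lambda)v,\qquad E'=\frac{\nu+1}{\nu}\Lambda'v^{-\delta}, \tag{2.5}$$

$$v'^2=\frac{\nu}{\nu+1}Ev^{2+\delta}-\Lambda v^2-c_0^2,\qquad c_0:=\frac{\nu}{\sqrt{\nu+1}}. \tag{2.6}$$

Let $\Pi=\operatorname{Im}(Ee^{\mathrm i\delta\vartheta})$. Because $E'e^{\mathrm i\delta\vartheta}$ is real, we obtain

$$J'=|v|^{2+\delta}\Pi,\qquad \Pi'=\delta|v|^{-2}\operatorname{Re}(Ee^{\mathrm i\delta\vartheta})\,J. \tag{2.7}$$

The sign needed in Lemma 2.1 is no longer automatic. The next result supplies it, and is the only place where $p$ has to be larger than an explicit constant.

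**Proposition 2.4.** *There is $p_0=p_0(K)\ge25$ such that, for $p\ge p_0$, every admissible solution of (2.1) satisfies*

$$|\arg E|\le\frac\pi4,\qquad |E|\ge\frac\Lambda2\Bigl(|v|^2+\frac{|v'|^2}{\Lambda}\Bigr)^{-\delta/2}\qquad\text{on }[0,X]. \tag{2.8}$$

*In particular, its phase is unimodal.*

*Proof.* Suppose that (2.8) fails at points $x_n$, along a sequence of profiles and admissible solutions with $p\to+\infty$. By the intermediate value theorem, there are $\rho,\lambda>0$ such that, at $x_n$,

$$\lambda^2=\Lambda+|E|\rho^\delta,\qquad \rho^2=|v|^2+|v'|^2/\lambda^2 .$$

Choose a side of $x_n$ carrying at least half of $\int\sqrt\Lambda$. On that side, write $x=x_n\pm s/\lambda$ with $s\in[0,T_n]$. Set $V=v/\rho$, $\ F=\rho^\delta E/\lambda^2$, and $\gamma=\Lambda/\lambda^2$. In the variable $s$,

$$V''=(FV^\delta-\gamma)V,\qquad |F'|\le2|\gamma'|\,|V|^{-\delta},\qquad |\gamma'|\le\varepsilon_p\gamma^{3/2},$$

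with $|V(0)|^2+|V'(0)|^2=1$ and $|F(0)|+\gamma(0)=1$.

It follows that $\gamma'\to0$ uniformly on bounded intervals. Since $\int_0^{T_n}\sqrt\gamma\to+\infty$ by (2.4), we have $T_n\to+\infty$.

Fix $T>0$. Let $[0,T']\subset[0,T]$ be the maximal interval on which $|F|\le2$ and $|V|^\delta\le2$. There $|V''|\le6|V|$, so $|V|+|V'|$ lies between two positive constants depending only on $T$.

Consequently, $[0,T']$ splits into boundedly many intervals of two types. On the first type, $|V|$ is bounded below. On the second, some real linear projection of $V$ has derivative bounded away from zero. This gives $\int_0^{T'}|V|^{-\delta}\le C(T)$. Hence $F=F(0)+o(1)$ and $|V|^\delta\le1+o(1)$ on $[0,T']$. For large $n$, therefore, $T'=T$.

Along a subsequence, $F\to F_0$ and $\gamma\to\gamma_0$, where $F_0,\gamma_0$ are constants. Also $V$ converges locally uniformly to a nontrivial solution of $V''=(F_0-\gamma_0)V$. By Lemma 2.2, $F_0$ is real and $F_0\ge\gamma_0$. Thus $F_0\ge1/2$.

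It follows that $\arg E(x_n)\to0$, and that $|E|\rho^\delta\ge\Lambda/2$ at $x_n$ for large $n$. Since $\rho^2\le|v|^2+|v'|^2/\Lambda$, both inequalities in (2.8) hold at $x_n$, a contradiction.

Finally, (2.8) and $\delta\le1/6$ give $|\arg(Ev^\delta)|\le\pi/3$. Lemma 2.1 therefore applies to (2.7). ∎

From now on $p\ge p_0$ is fixed, and constants may depend on $p$ and $Q$.

**Proposition 2.5.** *In case (P), admissible solutions of (2.1) satisfy*

$$|U(0)|^{(p+1)/2}+|U(1)|^{(p+1)/2}\le C(1+B). \tag{2.9}$$

*Moreover, for every $B_0$, those with $B\le B_0$ are uniformly bounded.*

*Proof.* *Step 1. Proof of (2.9).*

Suppose it fails, say at $0$. Then $\lambda:=|\eta(0)|\to+\infty$ and $\eta'(0)=o(\lambda^{\nu+1})$ along a sequence. A subsequence of $\lambda^{-1}\eta(s/\lambda^\nu)$ converges to the solution of

$$\zeta''+g(\zeta)=0,\qquad |\zeta(0)|=1,\qquad\zeta'(0)=0,$$

on compact subsets of its forward interval of existence. The limit takes values in $\overline D$. Its energy $E_\infty$ is constant, with $|E_\infty|=\nu$ and $|\arg E_\infty|\le\pi/4$.

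As long as $\zeta\ne0$, the first identity in (2.5), with $\Lambda=0$, shows that $f=|\zeta|^{-\nu}$ satisfies

$$f''\ge\tfrac\nu2f^{1+\delta},\qquad f(0)=1,\qquad f'(0)=0.$$

So $f$ increases to $+\infty$ at a finite time $s_1$. Then $\zeta(s_1)=0$, and $\zeta'(s_1)\ne0$ because $E_\infty\ne0$. The sector $\overline D$ contains no line, so $\zeta$ leaves it immediately after $s_1$. This is a contradiction.

*Step 2. If $B\le B_0$, then $E$ is bounded.*

By Step 1, $\eta$, $\eta'$ and $E$ are bounded at the endpoints. Let $E_*=1+\max|E|$ and $r=\theta E_*^{-1/(2+\delta)}$, where $\theta>0$ is a small constant. Then $|v|>r$ at the endpoints. By (2.6), $v'$ lies within $c_0/2$ of $\pm\mathrm ic_0$ wherever $|v|\le r$.

On each component of $\{|v|<r\}$, we thus have $|S'|\ge c_0/2$ and $\int|v|^{-\delta}\le Cr^{1-\delta}$. The components that meet $\{|v|\le r/2\}$ have length at least $cr$, so there are at most $C/r$ of them. Hence

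$$\int_0^X|v|^{-\delta}\le Cr^{-\delta}.$$

By (2.5), $E_*\le C+CE_*^{\delta/(2+\delta)}$. Thus $E_*$ is bounded, and $r$ is bounded below.

*Step 3. If $B\le B_0$, then $|v|$ is bounded below.*

Suppose that $v_n(x_n)\to0$ and $x_n\to x_0$. By Step 2, $x_0$ is an interior point, and $|v_n|<r$ on a fixed neighbourhood of it. On that neighbourhood, $v_n$ is bounded in $\mathcal C^2$. The functions $E_n$ are equicontinuous there, since $|E_n'|\le C|S_n|^{-\delta}$ and $|S_n'|\ge c_0/2$.

We obtain limits $v\in\mathcal C^1$ and $E\in\mathcal C$ satisfying (2.6), with $R\ge0$ and $v(x_0)=0$. After conjugation, $v'(x_0)=\mathrm ic_0$. By (2.8), $E_0:=E(x_0)$ has positive real part.

The imaginary part of (2.6) is

$$2R'S'=\frac{\nu}{\nu+1}\operatorname{Im}(Ev^{2+\delta})-2\Lambda RS.$$

Gronwall's lemma first gives $R=O(|x-x_0|^{3+\delta})$. Since $\arg v\to\pm\pi/2$ as $x\to x_0^\pm$, we then have, for some $c>0$,

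$$R'=-c|x-x_0|^{2+\delta}\Bigl(\operatorname{Im}\bigl(E_0e^{\pm\mathrm i\delta\pi/2}\bigr)+o(1)\Bigr)\qquad\text{as }x\to x_0^\pm .$$

As $R(x_0)=0$ and $R\ge0$ on both sides,

$$\operatorname{Im}(E_0e^{\mathrm i\delta\pi/2})\le0\le\operatorname{Im}(E_0e^{-\mathrm i\delta\pi/2}).$$

Subtracting gives $\sin(\delta\pi/2)\operatorname{Re}E_0\le0$, a contradiction. ∎

The last estimate of this section will allow us to shrink a hump to a point.

**Lemma 2.6.** *In both cases, admissible solutions of (2.1) with $B\le B_0$ satisfy $\max|g(U)|\le C(B_0)B$.*

*Proof.* We already know that $g(U)$ is bounded. Suppose that $\max|g(U_n)|>nB_n$. Then $B_n\to0$ and $|U_n'|\le C\max|g(U_n)|$.

If $\max|g(U_n)|\to0$ along a subsequence, then $g(U_n)/g(U_n(0))\to1$ uniformly. This gives the contradiction

$$B_n\ge\Bigl|\int_0^1Qg(U_n)\Bigr|\ge c\max|g(U_n)|.$$

Otherwise, a subsequence converges in $\mathcal C^1$ to a $\overline D$-valued solution $U$ with $g(U)\not\equiv0$ and $U'(0)=U'(1)=0$. In case (P), $U$ does not vanish, because any zero would be double. The system (2.3), or (2.7), passes to the limit with $f_2\ge0$. Since $J$ vanishes at both endpoints, Lemma 2.1 shows that the phase is constant. Then $g(U)$ has constant argument, which contradicts $\int_0^1Qg(U)=0$. ∎

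## 3. Exact multiplicity

We now consider

$$u''+q(t)g(u)=0,\qquad u(a)=0=u(b). \tag{3.1}$$

**Theorem 3.1.** *Let $q$ satisfy $(q_*)$.*

1. *If $q$ satisfies $(q_K)$ and $g(u)=u^p$ with $p\ge p_0(K)$, then (3.1) has at most $2^m-1$ positive solutions.*
2. *If $q$ satisfies $(q_{\rm lc})$ and $g(u)=e^u$, then (3.1) has at most $2^m$ real solutions.*

*Both bounds remain valid when degenerate solutions are counted twice. In particular, whenever the bound is attained, all these solutions are non-degenerate.*

We first obtain an exact count of complex solutions for a class of approximating weights. It is convenient to let $q$ be a finite real measure on $]a,b[$. The Cauchy problem is then understood in Volterra form:

$$u(t;\alpha)=\beta+\alpha(t-a)-\int_a^t(t-s)\,g(u(s;\alpha))\,dq(s).$$

By Gronwall's lemma, its solution is unique. It depends continuously, in the uniform norm, on $\alpha$, $\beta$ and $q$, with weak-$*$ convergence of sequences for $q$. It is holomorphic in $\alpha$ while it stays in $D$.

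A weight is *simple* if it is a finite sum of measures with pairwise disjoint compact supports in $]a,b[$, called *sites*, each of which is either

- a nonzero atom, or
- a scaled profile $\varepsilon^{-1}Q\bigl((t-\sigma)/\varepsilon\bigr)\,dt$ on $[\sigma,\sigma+\varepsilon]$.

Take $\beta=0$ in case (E) and $\beta>0$ in case (P), so that $\beta\in D$. Consider

$$u''+q\,g(u)=0,\qquad u(a)=\beta=u(b). \tag{3.2}$$

A solution is *admissible* if it takes values in $D$ and is admissible on each non-atomic site. Its *multiplicity* is the order of the corresponding zero of $\alpha\mapsto u(b;\alpha)-\beta$.

**Proposition 3.2.** *If $q$ is simple and has $m$ positive sites, then (3.2) has exactly $2^m$ admissible solutions, counted with multiplicity.*

*Proof.* For $s\in\,]0,1]$, let $q_s$ be obtained by replacing every width $\varepsilon$ by $s\varepsilon$. Let $q_0$ be the purely atomic limit. This family is weak-$*$ continuous.

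*Step 1. A solution with values in $\overline D$ takes values in $D$.*

Write $D=\{\ell_+>0,\ \ell_->0\}$, with $\ell_\pm$ real affine functions. Let $\ell$ be either of them, and $\ell^0$ its linear part. The vector $g(u)$ is parallel to the corresponding side of $D$ when $u$ lies on that side. Hence $|\ell^0(g(u))|\le C\ell(u)$ on bounded subsets of $\overline D$.

Thus $f=\ell(u)\ge0$ solves a linear equation $f''+c(t)f\,q_s=0$ with $c$ bounded. At an interior zero of $f$, the derivative has no jump, and so it vanishes. This would imply $f\equiv0$, whereas $f(a)>0$.

*Step 2. Admissible solutions are bounded uniformly in $s$.*

Between the sites, $u$ is affine, on intervals whose lengths are bounded below. Below, $\varepsilon$ denotes the current width of a site.

In case (E), we have $|u''|\le|q_s|$ on each component of $\{\operatorname{Re}u<0\}$. Hence $\operatorname{Re}u\ge-C$. Let $M=\max|u|$, so that $|u'|\le CM$ between the sites. At an atom, the jump of $u'$ gives $|e^u|\le CM$. On a scaled profile,

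$$U(t)=u(\sigma+\varepsilon t)+\log\varepsilon$$

solves (2.1), with $B\le C\varepsilon M$. Proposition 2.3 and Lemma 2.6 give $|e^U|\le CB(1+B)^5$, and hence $|e^u|\le C(1+M)^6$. Therefore $M\le C+6\log(1+M)$, and $M$ is bounded.

In case (P), let $M$ be the supremum of $|u|$ outside the sites. Again $|u'|\le CM$ there. Either $M=\beta$, or $M$ is attained at an endpoint of a site. If that site is an atom, then $M^p\le CM$. Otherwise,

$$U(t)=\varepsilon^{1/(p-1)}u(\sigma+\varepsilon t)$$

solves (2.1), with $B\le C\varepsilon^{p/(p-1)}M$. If $B\le1$, Lemma 2.6 gives $M^p\le CM$. If $B>1$, inequality (2.9) gives $M^{(p+1)/2}\le C\varepsilon^{1/2}M$.

Thus $M$ is bounded, and so is $B$ on every site. Lemma 2.6 now gives $|u|^p\le CM$ on every site.

*Step 3. The number of admissible solutions does not depend on $s$.*

Let $Z\subset[0,1]\times\mathbb C$ be the set of pairs $(s,\alpha)$ giving admissible solutions. By Step 2, these solutions are equi-Lipschitz. A limit of them takes values in $D$ by Step 1. On each non-atomic site its phase is a limit of unimodal phases, by Propositions 2.3 and 2.4, so it is admissible. Thus $Z$ is compact.

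The set $Z$ is also relatively open in the zero set of $u(b;\alpha)-\beta$. Indeed, admissibility is an open condition. It is automatic near $s=0$, where the oscillation of the phase on each site tends to zero.

Each slice $Z_s$ is finite: by the identity theorem, its accumulation points form a compact open subset of $\mathbb C$. Rouché's theorem now shows that the total multiplicity of $Z_s$ is locally constant in $s$.

*Step 4. The count for $q_0$.*

Let $q_0$ have masses $c_k\ne0$ at $t_1<\dots<t_n$. Put $t_0=a$, $t_{n+1}=b$ and $u_k=u(t_k)$. Let $\mathsf M$ be the diagonal matrix, and $\mathsf N$ the symmetric tridiagonal matrix with zero diagonal, given by

$$\mathsf M_{kk}=\frac1{t_k-t_{k-1}}+\frac1{t_{k+1}-t_k},\qquad \mathsf N_{k,k+1}=\frac1{t_{k+1}-t_k}.$$

For $\theta\in[0,1]$, define on $\overline D^{\,n}$

$$\Phi_\theta(u)=(\mathsf M-\theta\mathsf N)(u-\beta\mathbf 1)-\bigl(c_kg(u_k)\bigr)_k .$$

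Since $D$ is convex, the admissible solutions correspond to the zeros of $\Phi_1$ in $D^n$. The map $u\mapsto(u_1,\Phi_1^1,\dots,\Phi_1^{n-1})$ has a triangular invertible Jacobian. In these coordinates, the local Brouwer degree of $\Phi_1$ is the order of its last component along the curve where the others vanish. This is the multiplicity defined above.

There are no zeros on $\partial(D^n)$. For $\theta=1$, this is Step 1. If $\theta<1$ and $\ell(u_k)=0$, then

$$\ell^0\bigl(\Phi_\theta^k(u)\bigr)=-\theta\sum_l\mathsf N_{kl}\,\ell(u_l)-\Bigl(\mathsf M_{kk}-\theta\sum_l\mathsf N_{kl}\Bigr)\ell(\beta)<0 .$$

The zeros are uniformly bounded. Indeed, they satisfy $|g(u_k)|\le C(1+\max_l|u_l|)$, which suffices in case (P). In case (E), we also need a lower bound on $\operatorname{Re}u_k$. The vector $\xi_k=\max\{-\operatorname{Re}u_k,0\}$ satisfies $(\mathsf M-\mathsf N)\xi\le(|c_k|)_k$. It is bounded because $(\mathsf M-\mathsf N)^{-1}$ has non-negative entries.

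The total degree can therefore be computed at $\theta=0$. It is the product of the degrees in $D$ of the scalar equations $u-\beta=\gamma g(u)$, with $\gamma=c_k/\mathsf M_{kk}$. By the same estimates, we may change $\gamma$ while keeping its sign, and in case (P) we may change $\beta>0$.

In case (E), a non-real solution $u=x+\mathrm iw$ satisfies $x=w\cot w\le1$ and $\gamma=e^{-x}w/\sin w\ge1/e$. So there is one solution for $\gamma=-1$, and there are two for $\gamma=1/3$. All are real and simple.

In case (P) with $\gamma=-1$, the equation is $u(1+u^{p-1})=\beta$. For non-real $u\in D$, the arguments of the two factors have the same sign, and their sum has modulus less than $2\pi$. Hence there is only the real solution, which is simple.

In case (P) with $\gamma=1$, let $\beta\to0$. The solutions approach the roots of $u=u^p$ in $\overline D$, namely $0$ and $1$. Near each root there is exactly one solution, real and simple. This follows from the contraction principle near $0$ and the implicit function theorem near $1$.

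Each positive site therefore contributes a factor $2$, and each negative site a factor $1$. ∎

*Proof of Theorem 3.1.* In this proof, a *real solution* of (3.1) is understood to be positive in case (P).

*Step 1. Multiplicity of a real solution $u_0$.*

Fix $t_*$ inside a hump. Let $\Gamma^-(\alpha)=(u,u')(t_*)$, where $u(a)=0$ and $u'(a)=\alpha$ is close to $u_0'(a)$. Define $\Gamma^+$ in the same way, starting from $b$. These are immersed holomorphic curves in $\mathbb C^2$.

In case (P), we must check that the solutions stay in $D$ near the endpoints. We have $u_0'(a)>0$. With initial value $\beta\ge0$, the Volterra equation gives

$$u(t)=\bigl(\beta+\alpha(t-a)\bigr)(1+o(1))\qquad\text{as }\beta+t-a\to0, \tag{3.3}$$

uniformly for $\alpha$ near $u_0'(a)$ and for weights of bounded total variation. The same holds at $b$. Hence nearby solutions stay in $D$ and have small phase.

Define the multiplicity of $u_0$ as the local intersection number of $\Gamma^-$ and $\Gamma^+$. It is at least $1$. It is at least $2$ exactly when the curves are tangent, that is, when $u_0$ is degenerate.

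*Step 2. All multiplicities are finite.*

Real solutions satisfy $u\ge-C$; in case (E) this follows as in Step 2 above. On a hump, $u+C$ is concave and non-negative. If its maximum there is $M$, it is at least $M/3$ on the middle third. On that third $q$ is bounded below, so the equation gives $g(M/3-C)\le C'M$ for large $M$. Hence $M$ is bounded. Outside the humps $u$ is convex, so it is bounded everywhere.

In case (P), we also have $\|u\|_\infty\le C\|u\|_\infty^p$. Thus the initial slopes of real solutions form a compact subset of $\mathbb R$ in case (E), and of $]0,+\infty[$ in case (P).

A solution has infinite multiplicity exactly when the two curves coincide locally. The corresponding slopes form an open subset of $\mathbb R$. By the identity theorem this subset is also compact, so it is empty.

*Step 3. Approximation.*

Choose simple weights $q_n\to q$ as follows. Restrict each hump to an exhausting sequence of compact subintervals. In case (P), condition $(q_K)$ is preserved for large $n$. In case (E), also mollify $\log q$ and subtract $t^2/n$, so that the resulting humps converge in $L^1$. Replace $-q^-$ by finite sums of negative atoms, placed in $]a,b[$ outside the humps and converging weak-$*$.

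Each $q_n$ has $m$ positive sites. Take $\beta_n=0$ in case (E), and $\beta_n\downarrow0$ in case (P).

Let $\Gamma_n^\pm$ be the corresponding curves near a given real solution. They converge locally uniformly to $\Gamma^\pm$, since the weights converge in $L^1$ near $t_*$. Their intersection numbers near that solution therefore add up to its multiplicity for large $n$.

Each intersection gives a solution of (3.2) with small phase, by continuity and (3.3). This solution is admissible. Its intersection number equals its multiplicity in Proposition 3.2, because the flow from $t_*$ to $b$ is locally biholomorphic and sends $\Gamma_n^+$ into $\{u=\beta_n\}$.

Hence the multiplicities of any finite family of real solutions add up to at most $2^m$. This proves the second assertion.

In case (P), the contraction principle gives one more real solution of (3.2) for large $n$, with $\|u-\beta_n\|_\infty\le\beta_n/2$. It is admissible and tends to zero, so it is not among the solutions just counted. The bound is therefore $2^m-1$. ∎

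**Corollary 3.3.** *Let $q$ satisfy $(q_*)$, and suppose that $(\log q)''+q\le0$ on each hump, in the sense of distributions. Then (3.1) with $g(u)=e^u-1$ has at most $2^m-1$ nontrivial real solutions, degenerate ones being counted twice.*

*Proof.* Let $\psi''=q$ with $\psi(a)=\psi(b)=0$. The substitution $y=u-\psi$ gives $y''+qe^{\psi}e^y=0$ and leaves the linearized equation unchanged. The weight $qe^\psi$ satisfies $(q_{\rm lc})$. Apply Theorem 3.1 and discard $u=0$. ∎

*Proof of Theorem 1.2.* On each hump of $h$, we have $\kappa=k^2\pi^2/h^2$. Thus $(q_K)$ holds with $K=1$, and $(\log h)''+h\le0$. The upper bounds follow from Theorem 3.1, with $p_0=p_0(1)$, and from Corollary 3.3.

Theorem 1.1 applies to both nonlinearities, since the first eigenvalue in its statement is at least $\pi^2>1$. For $\mu>\mu^*$ the upper bound is therefore attained, and no solution is degenerate. ∎

In particular, both bounds in Theorem 3.1 are attained for every $m$.

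## 4. Remarks and open problems

The integer $m$ counts log-concave pieces of the positive part, rather than intervals on which the weight is non-negative. This distinction is necessary, since a non-negative weight can carry three positive solutions [15].

It also agrees with the last numerical example of [7], where seven branches are found for $p=3$. That weight is non-negative on two intervals, but equals $(t-1/4)^2$ on the first. It therefore has three humps in our sense, and $7=2^3-1$. For large $p$, Theorem 3.1 shows that it never has more than seven positive solutions, for any $\mu\ge0$.

The theorem also bounds the radial solutions of (1.1) on an annulus of $\mathbb R^N$. One sets $t=\int r^{1-N}dr$ and imposes the hypotheses on $q=r^{2N-2}\omega(r)$, viewed as a function of $t$.

For powers, we have not reached all exponents or all log-concave humps, and there is an obstruction to the method. The Schwarz–Christoffel map $\int(1+U^{p+1})^{-1/2}dU$ sends the sector $|\arg U|<\pi/(p+1)$ onto a kite. Its vertical diagonal gives a non-real Neumann solution of $U''+U^p=0$, joining $e^{-\mathrm i\pi/(p+1)}$ to $e^{\mathrm i\pi/(p+1)}$ inside $D$. So Lemma 2.6 fails for a constant hump.

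This does not produce additional real solutions. We leave open whether the first assertion of Theorem 3.1 holds for every $p>1$ under $(q_{\rm lc})$ alone. It also remains open whether, for the sine weight, the values of $\mu\ge0$ at which the bound is attained form a half-line.
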